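\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bbS}{\mathbb S}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

\title{Polynomial point counts for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of simply branched covers of the projective line of degree $d$ and genus $g$ over $\F_q$ is a polynomial in $q$ exactly when $d=2$ or $d+g\le4$. Apart from these cases and $(d,g)=(3,2),(3,3)$, no finite set of polynomials describes the count, and the Hurwitz space has cohomology of odd weight.
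\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge2$ and $g\ge0$, and let $\F_q$ have characteristic greater than $d$. Write $N_{d,g}(q)$ for the number of simply branched covers $C\to\PP^1$ of degree $d$ over $\F_q$, up to isomorphism over $\PP^1$, where $C$ is a smooth projective geometrically connected curve of genus $g$. These correspond to the geometric extensions of $\F_q(t)$ of degree $d$ and genus $g$ with squarefree discriminant. For $d\ge3$ they are the $\F_q$-points of the Hurwitz scheme $\mathcal H_{d,g}$ \cite{Fulton}.

\begin{thm}\label{thm:poly}
The count $N_{d,g}(q)$ is given by a polynomial in $q$ if and only if $d=2$ or $d+g\le4$.
\end{thm}

\noindent Earlier work on such counts is mostly asymptotic in $g$. It includes the count of cubic extensions by Datskovsky and Wright \cite{DW}, the homological stability theorems of Ellenberg, Venkatesh and Westerland \cite{EVW} and of Landesman and Levy \cite{LL}, and the stabilization of $\mathcal H_{d,g}$ in the Grothendieck ring for $d\le5$, due to Landesman, Vakil and Wood \cite{LVW}. Ma \cite{Ma} relates the weight filtration of Hurwitz spaces to quantum shuffle algebras, and Li \cite{Li} studies $H^1$ of their compactifications. The moduli spaces $\mathcal M_{g,n}$ with polynomial point count were classified in \cite{CLPW,PW}. To our knowledge, the corresponding question for Hurwitz spaces was open.

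We also determine when finitely many polynomials suffice. Call a function $N$ of a prime \emph{finitely uniform} if there are $P_1,\dots,P_r\in\CC[T]$ such that $N(p)\in\{P_1(p),\dots,P_r(p)\}$ for all large $p$. For example, a function that is polynomial on residue classes is finitely uniform.

\begin{thm}\label{thm:uniform}
The count $N_{d,g}$ is finitely uniform if and only if $d=2$, $d+g\le4$, or $(d,g)\in\{(3,2),(3,3)\}$. In all other cases $\mathcal H_{d,g}$ has cohomology of odd weight.
\end{thm}

The negative assertions come from Frobenius eigenvalues that cannot cancel in the trace formula. Throughout, put
\[
k:=d+g-1,
\]
so that there are $2k$ branch points. For $d\ge3$, let $X_{d,g}$ be the space of simply branched covers with ordered branch points, up to automorphisms of the target. It is finite \'etale over $M_{0,2k}$, hence smooth and affine of dimension $2k-3$. We study the $\ell$-adic Galois representation
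\[
V_{d,g}:=H_c^{2k-3}(X_{d,g})^{\bbS_{2k}}.
\]

\begin{thm}\label{thm:nonvanishing}
Let $d\ge3$ and $d+g\ge5$. For all large primes $p$, the Frobenius at $p$ has the following eigenvalue on $V_{d,g}$:
\begin{enumerate}[label=(\roman*)]
\item a Frobenius eigenvalue on $H^1$ of a curve of genus one, if $d\ge4$;
\item $\pi^3$, where $\pi\in\Z[\zeta_3]$ and $\pi\bar\pi=p$, if $d=3$, $g\ge4$ and $p\equiv1\pmod3$;
\item $-1$, if $d=3$, $g\in\{2,3\}$ and $p\equiv2\pmod3$.
\end{enumerate}
\end{thm}

The main step is in Section~\ref{sec:degeneration}. When the branch points collide in pairs, a cover can degenerate to a nodal curve whose $k$ special fibres each contain a triple ramification point or a node. We prove that, as long as there is a triple point, the sign-isotypic middle cohomology of the space of these nodal covers embeds in $V_{d,g}$. The difficulty is that a boundary class may die when it is averaged over $\bbS_{2k}$. If one tests it on covers with real branch points, only the two ways of pairing neighbours on a circle contribute. A $3$-cycle has three factorizations into two transpositions, and one of them always eliminates the unwanted pairing.

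The spaces of nodal covers are configuration spaces of nodes on a cover of small degree. Section~\ref{sec:highdegree} finds the required classes for $d\ge4$, using covers of degrees four and five. Section~\ref{sec:degreethree} treats $d=3$ with a generating function. The positive assertions of Theorems~\ref{thm:poly} and~\ref{thm:uniform} are proved by a sieve in Section~\ref{sec:remaining}. No computer calculation is used.

The case $d=3$ has the following consequence for the Cohen--Lenstra moment of $\Z/3\Z$ in fixed genus.

\begin{cor}\label{cor:CL}
For $h\ge1$ and $q$ prime to $6$, let $A_h(q)$ be the average of $\#\Pic^0(K)[3]$ over the geometric quadratic extensions $K/\F_q(t)$ of genus $h$. Then $A_1(q)=A_2(q)=2-q^{-1}$, and $A_h$ is not a rational function of $q$ for any $h\ge3$.
\end{cor}

\section{Polynomial point counts and Frobenius eigenvalues}\label{sec:counts}

Cohomology is geometric \'etale cohomology with coefficients in $\overline\Q_\ell\cong\CC$. We write $e(Y)=\sum_j(-1)^jH_c^j(Y)$, and $F$ for the geometric Frobenius. A superscript $\sgn$ denotes the sign-isotypic part. A variety over $\Q$ has the same cohomology as its reduction at any large prime.

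If $\gamma$ is an automorphism of finite order of a quasi-projective variety $Y/\F_q$, then $\gamma F$ is the Frobenius of a twisted form of $Y$, and it has $\Tr(\gamma F\mid e(Y))$ fixed points. For $d\ge3$, simply branched covers have no automorphisms, and those with ordered branch points form an $\bbS_{2k}$-equivariant $\PGL_2$-torsor over $X_{d,g}$. Averaging over $\bbS_{2k}$ and using Lang's theorem gives
\begin{equation}\label{eq:trace}
N_{d,g}(q)=(q^3-q)\Tr\bigl(F\mid e(X_{d,g})^{\bbS_{2k}}\bigr).
\end{equation}

Call a Frobenius eigenvalue $\alpha$ over $\F_q$ \emph{divisible} if $\alpha/q$ is an algebraic integer, and \emph{indivisible} otherwise.

\begin{lem}\label{lem:divisible}
Let $Y$ be a variety of pure dimension $n$ over $\F_q$.
\begin{enumerate}[label=(\alph*)]
\item The eigenvalues of $F$ on $H_c^j(Y)$ are algebraic integers, and they are divisible if $j>n$.
\item If $Y$ is smooth and affine, then indivisible eigenvalues occur only in $H_c^n(Y)$.
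\item If $Y'\subset Y$ is open and dense, then all eigenvalues on the cokernel of $H_c^n(Y')\to H_c^n(Y)$ are divisible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Deligne's integrality theorem \cite[Expos\'e XXI, 5.2.2]{SGA7}, which holds for any $Y$ of dimension at most $n$. Part (b) follows because $H_c^j(Y)=0$ for $j<n$, by Artin vanishing. In (c), the cokernel embeds in $H_c^n(Y\smallsetminus Y')$.
\end{proof}

In \cite{CLPW,PW}, polynomiality is ruled out by a nonzero Euler characteristic in a small odd weight or in a Hodge type $(j,0)$. We use the following $\ell$-adic form of that technique.

\begin{prop}\label{prop:criterion}
Let $d\ge3$. If $N_{d,g}$ is finitely uniform, then for all large $p$ every indivisible eigenvalue of the Frobenius $F_p$ on $V_{d,g}$ is a root of unity. If $N_{d,g}$ is a polynomial, then every such eigenvalue is $1$.
\end{prop}

\begin{proof}
Put $e=e(X_{d,g})^{\bbS_{2k}}$. Let $G$ be the Zariski closure of the image of the Galois group of $\Q$ acting on $H_c^*(X_{d,g})\oplus\overline\Q_\ell(-1)$, and let $c\colon G\to\Gm$ give the action on the last summand. The regular function $f=(c^3-c)\Tr(\,\cdot\mid e)$ satisfies $f(F_p)=N_{d,g}(p)$, and $c(F_p)=p$.

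Suppose that $P_1,\dots,P_r$ describe $N_{d,g}$. By Chebotarev's theorem, $\prod_i(f-P_i(c))$ vanishes on $G$. Let $G'=G$ if $r=1$, and let $G'$ be the identity component otherwise. Then $f=P(c)$ on $G'$ for one of the polynomials $P$. Put $s=[G:G']$ and $Q=p^s$, and let $m_\beta\in\Z$ be the multiplicity of $\beta$ as an eigenvalue of $F_p^s$ on $e$. We obtain
\[
(Q^{3j}-Q^j)\sum_\beta m_\beta\beta^j=P(Q^j)\qquad(j\ge1).
\]
The functions $j\mapsto\beta^j$ are linearly independent, so this is an identity in the group algebra of $\CC^\times$. Multiplication by $[Q^3]-[Q]$ preserves the span of each coset of $Q^\Z$ and is injective on it. Hence $m_\beta=0$ for $\beta\notin Q^\Z$.

Let $\alpha$ be an indivisible eigenvalue on $V_{d,g}$. Every eigenvalue with the same $s$th power is indivisible, so it occurs only in degree $2k-3$. Thus $m_{\alpha^s}\ne0$, and $\alpha^s$ is a power of $Q$. It is an algebraic integer not divisible by $Q$, so $\alpha^s=1$. If $r=1$, then $s=1$.
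\end{proof}

\begin{proof}[\normalfont\bfseries Deduction of Theorems~\ref{thm:poly} and~\ref{thm:uniform} from Theorem~\ref{thm:nonvanishing}]
The positive assertions are Propositions~\ref{prop:small} and~\ref{prop:two} below. For the negative assertions, note that all three eigenvalues in Theorem~\ref{thm:nonvanishing} are indivisible. In (i), all conjugates have absolute value $p^{1/2}$. In (ii), $\pi$ and $\bar\pi$ generate different primes, so $\pi^3/p=\pi^2/\bar\pi$ is not integral. The first two eigenvalues are not roots of unity and the third is not $1$, so Proposition~\ref{prop:criterion} applies.

In cases (i) and (ii), Lemma~\ref{lem:divisible}(b) shows that the virtual representation $e(X_{d,g})^{\bbS_{2k}}$ has a nonzero part of odd weight. By \eqref{eq:trace}, so does $e(\mathcal H_{d,g})$.
\end{proof}

\begin{proof}[\normalfont\bfseries Deduction of Corollary~\ref{cor:CL}]
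By class field theory, cubic extensions with squarefree discriminant and quadratic resolvent $K$ correspond to subgroups of index $3$ in $\Pic^0(K)$. There are $2(q^{2h+2}-q^{2h})$ fields $K$, so
\[
A_h(q)=1+\frac{N_{3,h-1}(q)}{q^{2h+2}-q^{2h}}.
\]
A rational function with integer values at infinitely many integers is a polynomial. Now apply Theorem~\ref{thm:poly} and Proposition~\ref{prop:small}.
\end{proof}

\section{Degeneration to nodal covers}\label{sec:degeneration}

\subsection{The embedding}
Assume $d\ge3$ and $k\ge3$. Consider finite maps $C\to\PP^1$ of degree $d$, with $C$ a connected nodal curve, which are \'etale outside $k$ ordered points of $\PP^1$. We require the map to fail to be \'etale at exactly one point of each of these $k$ fibres. That point must be either a smooth point of ramification index three, which we call a \emph{triple point}, or a node with both branches unramified.

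Let $Z^a_{d,g}$ be the coarse moduli space over $\Q$ of such maps with exactly $a$ triple points, up to automorphisms of the target. It is finite \'etale over $M_{0,k}$ and carries an action of $\bbS_k$.

\begin{prop}\label{prop:embed}
For $a\ge1$ there is a Galois-equivariant injection
\[
H_c^{k-3}(Z^a_{d,g})^{\sgn}\hookrightarrow V_{d,g}.
\]
\end{prop}

We will apply this to an open and closed subscheme $Y\subset Z^a_{d,g}$ whose $\bbS_k$-translates are equal or disjoint. By Frobenius reciprocity we then have
\begin{equation}\label{eq:embed}
H_c^{k-3}(Y)^{\sgn}\hookrightarrow V_{d,g},
\end{equation}
where $\sgn$ is restricted to the stabilizer of $Y$.

\subsection{Real cells and words}
We work over $\CC$, with rational Borel--Moore homology $H^{BM}_*$, the dual of $H_c^*$. A \emph{real cell} in a finite covering space of $M_{0,r}(\CC)$ is a lift of a connected component of $M_{0,r}(\R)$. The \emph{standard} component consists of configurations in increasing cyclic order on $\PP^1(\R)$. The other components are its translates under $\bbS_r$.

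The next lemma uses the cells of Fox and Neuwirth \cite{FN}, which were applied to Hurwitz spaces in \cite{ETW}.

\begin{lem}\label{lem:span}
If $Z\to M_{0,k}(\CC)$ is a finite covering, then the real cells span $H^{BM}_{k-3}(Z)$.
\end{lem}

\begin{proof}
Place the last marked point at infinity. The functions $z_1$ and $z_2-z_1$ identify the ordered configuration space $\Conf_{k-1}(\CC)$ with $M_{0,k}\times\CC\times\CC^\times$. Partition this space by the weak ordering of the imaginary parts and by the ordering of the points on each horizontal line. A piece with $s$ occupied lines is a cell of dimension $k-1+s$. Therefore $H^{BM}_k(Z\times\CC\times\CC^\times)$ is spanned by the lifts of the cells with $s=1$. Each of these is the product of a real cell of $Z$, the plane $\CC$, and a real ray in $\CC^\times$. Now project onto the K\"unneth summand $H^{BM}_{k-3}(Z)\otimes H_2^{BM}(\CC)\otimes H_1^{BM}(\CC^\times)$.
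\end{proof}

A \emph{word} is a sequence $w=(\tau_1,\dots,\tau_{2k})$ of transpositions in $\bbS_d$ which have product $1$ and generate a transitive group. Reading monodromy from a base point in the upper half-plane, a word determines a real cell $[w]$ of $X_{d,g}$ over the standard component.

Say that $w$ has \emph{type $a$} if exactly $a$ of the $k$ products $\tau_{2i-1}\tau_{2i}$ are $3$-cycles and the others are trivial. Such a word also determines a real cell $\langle w\rangle$ of $Z^a_{d,g}$ over the standard component. The monodromy at the $i$th point is $\tau_{2i-1}\tau_{2i}$, and when this is trivial there is a node joining the two sheets exchanged by $\tau_{2i}$. Write $w^+=(\tau_2,\dots,\tau_{2k},\tau_1)$.

\begin{lem}\label{lem:word}
If $a\ge1$, then every real cell of $Z^a_{d,g}$ over the standard component is $\langle w\rangle$ for a word $w$ of type $a$ such that $w^+$ does not have type $a$.
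\end{lem}

\begin{proof}
Factor each $3$-cycle into two transpositions, and replace each node by the corresponding transposition, written twice. This gives a word of type $a$ for the given cell. Transitivity holds because the nodal curve is connected.

Choose one of the $3$-cycles. Its factorizations are $(\sigma_1,\sigma_2)$, $(\sigma_2,\sigma_3)$ and $(\sigma_3,\sigma_1)$, where the $\sigma_i$ are the three transpositions of its support, suitably numbered. All three give the same cell $\langle w\rangle$. Let $\tau$ and $\tau'$ be the letters cyclically before and after this pair. Changing the factorization affects only two pairs of $w^+$, namely $(\tau,\sigma_i)$ and $(\sigma_{i+1},\tau')$.

If $\tau$ or $\tau'$ is not one of the $\sigma_i$, then it is disjoint from one of them. For a suitable factorization, some pair of $w^+$ then multiplies to a double transposition, and we are done. Otherwise, the number of trivial products among these two pairs, summed over the three factorizations, is $2$. This number therefore cannot be the same for all three factorizations, so $w^+$ fails to have type $a$ for at least one of them.
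\end{proof}

\subsection{Proof of Proposition~\ref{prop:embed}}
Let $\overline X\to\overline M_{0,2k}$ be the finite map from the space of admissible covers \cite{HM}. For $0\le j\le k$, consider the locally closed stratum of $\overline M_{0,2k}$ whose curves have a central component and $j$ tails, carrying the pairs of markings $\{1,2\},\dots,\{2j-1,2j\}$. Let $X_j\subset\overline X$ be its reduced preimage. Thus $X_0=X_{d,g}$, and $X_k$ is finite over $M_{0,k}$.

Let $X_k^a\subset X_k$ be the open and closed locus where the monodromy at $a$ of the nodes of the target is a $3$-cycle and at the others is trivial. Contracting the components over the tails defines a finite map $X_k^a\to Z^a_{d,g}$. Since $X_j$ is closed in $X_{j-1}\cup X_j$, we have maps
\[
\partial\colon H^{BM}_{2k-3}(X_0)\to H^{BM}_{2k-4}(X_1)\to\dots\to H^{BM}_{k-3}(X_k)\to H^{BM}_{k-3}(Z^a_{d,g}).
\]
The first $k$ are boundary maps. The last is restriction to $X_k^a$ followed by pushforward. All the schemes and morphisms involved are defined over $\Q$, so the dual of $\partial$ is Galois-equivariant on $\ell$-adic cohomology. It therefore suffices to show that $\partial$ maps $H^{BM}_{2k-3}(X_0)^{\bbS_{2k}}$ onto $H^{BM}_{k-3}(Z^a_{d,g})^{\sgn}$.

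The closure of a component of $M_{0,2k}(\R)$ is an associahedron. Its faces lie in the strata where cyclically consecutive points come together \cite{Devadoss}. A real cell of $X_0$ extends to a continuous lift of this polytope to $\overline X$, because $\overline X\to\overline M_{0,2k}$ is finite and each point of the polytope has small neighbourhoods meeting the interior in a connected set. Thus $\partial$ is computed on real cells by passing to successive faces. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item We have $\partial[w]=\pm\langle w\rangle$ if $w$ has type $a$, and $\partial[w]=0$ otherwise.
\item Let $B=(\Z/2)^k\rtimes\bbS_k\subset\bbS_{2k}$ be the stabilizer of the set of pairs $\{2i-1,2i\}$. If $\beta\in B$ has image $\sigma\in\bbS_k$, then $\partial\beta[w]=\sgn(\sigma)\,\sigma\partial[w]$. Indeed, changing the order in which $k$ boundaries are taken changes the orientation of the resulting face by the sign of the permutation.
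\item We have $\partial\gamma[w]=0$ unless $\gamma\in B\sqcup B\rho$, where $\rho$ is the cyclic shift $i\mapsto i-1$. Indeed, each pair of labels $\{2i-1,2i\}$ must be adjacent, and there are just two ways to divide $2k$ points on a circle into adjacent pairs.
\end{enumerate}
Moreover $\rho[w]=\pm[w^+]$. For a word as in Lemma~\ref{lem:word}, the coset $B\rho$ therefore contributes nothing, and
\[
\partial\sum_{\gamma\in\bbS_{2k}}\gamma[w]=\pm2^k\sum_{\sigma\in\bbS_k}\sgn(\sigma)\,\sigma\langle w\rangle .
\]
By Lemmas~\ref{lem:span} and~\ref{lem:word}, the classes on the right span the sign-isotypic part. Conversely, (b) and Lemma~\ref{lem:span}, applied to $X_0$, show that $\partial$ maps all invariant classes into that part. \qed

\section{Proof of nonvanishing for $d\ge4$}\label{sec:highdegree}

We prove Theorem~\ref{thm:nonvanishing}(i). In both constructions the sign character comes from the following observation.

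\begin{lem}\label{lem:sign}
If a symmetric group acts on a curve of genus one in characteristic zero through a nonabelian quotient, then it acts on $H^1$ by the sign character.
\end{lem}

\begin{proof}
It acts on the holomorphic differential trivially or by the sign. In the first case it would act by translations, which commute.
\end{proof}

\subsection{Positive genus}
Let $g\ge1$, and consider the cover $C\to\PP^1$ given by
\[
t=\frac{s^3(s+2)}{2s+1},\qquad t-1=\frac{(s+1)^3(s-1)}{2s+1}.
\]
It has one triple point over each of $0,1,\infty$, and its monodromy group is $A_4$. A $3$-cycle in $\bbS_4$ has three transitive factorizations into two $3$-cycles, and its centralizer permutes them simply transitively. Hence $C$ is the only connected cover with this branching, and it has no automorphisms. The action of $\bbS_3$ on $U=\PP^1\smallsetminus\{0,1,\infty\}$ therefore lifts uniquely to $C$.

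Let $C^\circ$ be the preimage of $U$. Let $D^\circ\to U$ be the cover of degree six parametrizing unordered pairs of distinct points in a fibre, and let $D$ be its smooth completion. The group $A_4$ is transitive on pairs, and a $3$-cycle has two orbits of length three on them. So $D$ is connected of genus one, and $\bbS_3$ acts on $H^1(D)$ by the sign.

Put $m=g+d-4=k-3$, and let
\[
Y\subset\widehat Y:=(D^\circ)^g\times(C^\circ)^{d-4}
\]
be the open set where the $m$ images in $U$ are distinct. Given a point of $Y$, identify the two points in each of the $g$ pairs, and attach a copy of the target $\PP^1$ at each of the other $d-4$ points. This identifies $Y$ with an open and closed subscheme of $Z^3_{d,g}$ as in \eqref{eq:embed}. Its stabilizer is $\bbS_3\times\bbS_g\times\bbS_{d-4}$.

Classes of degree one anticommute. By the K\"unneth formula, the part of $H_c^m(\widehat Y)$ on which $\bbS_g\times\bbS_{d-4}$ acts by the sign is thus
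\[
\Sym^gH_c^1(D^\circ)\otimes\Sym^{d-4}H_c^1(C^\circ).
\]
The group $H_c^1$ of a punctured curve contains the functions on the punctures modulo constants. The indicator function of the triple points gives a nonzero class $x\in H_c^1(C^\circ)$ fixed by $\bbS_3$ and by the Galois group. Likewise, the punctures of $D^\circ$ corresponding to pairs that contain the unramified sheet give a nonzero invariant class $y\in H_c^1(D^\circ)$.

Multiplication by $y^{g-1}\otimes x^{d-4}$ embeds $H_c^1(D^\circ)^{\sgn}$ in $H_c^m(\widehat Y)^{\sgn}$, and $H_c^1(D^\circ)^{\sgn}$ surjects onto $H^1(D)$. The eigenvalues on $H^1(D)$ are indivisible. By Lemma~\ref{lem:divisible}(c) they occur in $H_c^m(Y)^{\sgn}$, and by \eqref{eq:embed} they occur in $V_{d,g}$.

\subsection{Genus zero}
Let $g=0$ and $d\ge5$. We use the curve $R=Z^4_{5,0}$, which parametrizes rational functions of degree five with four triple points. Its degree over $M_{0,4}$ and its irreducibility are special cases of \cite{LO}. We verify what is needed directly.

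\begin{lem}\label{lem:R}
The smooth completion $\overline R$ is geometrically connected of genus one.
\end{lem}

\begin{proof}
A fibre of $R\to M_{0,4}$ consists of the conjugacy classes of transitive quadruples $(\gamma_1,\dots,\gamma_4)$ of $3$-cycles in $\bbS_5$ with product $1$. Monodromy around the boundary point $12|34$ conjugates $\gamma_1$ and $\gamma_2$ by $h=\gamma_1\gamma_2$. If $h$ were a double transposition, all four $\gamma_i$ would fix its fixed point. This leaves three cases.
\begin{itemize}
\item If $h=1$, the supports of $\gamma_1$ and $\gamma_3$ meet in one point. There is one class.
\item If $h$ is a $3$-cycle, we may assume that $h=(123)$, that $\gamma_1,\gamma_2$ move $4$, and that $\gamma_3,\gamma_4$ move $5$. Each pair can be chosen in three ways. Modulo $\langle h\rangle$ there are three classes, permuted cyclically by the monodromy.
\item If $h$ is a $5$-cycle, each pair can be chosen in five ways. Modulo $\langle h\rangle$ there are five classes, again permuted cyclically.
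\end{itemize}
So the degree is nine, and by symmetry the ramification type is $(1,3,5)$ at each boundary point.

The five classes with $\gamma_2\gamma_3$ a $5$-cycle lie on one component. They include the class in the first case. They also include a class in the second case, since there we can make the supports of $\gamma_2$ and $\gamma_3$ meet in one point. This component has degree at least five and contains the cycles of lengths one and three over $12|34$, so it has degree nine. Finally, the Riemann--Hurwitz formula gives $2g(\overline R)-2=-18+3\cdot6=0$.
\end{proof}

The group $\bbS_4$ acts on $M_{0,4}$ through $\bbS_3$, so it acts on $H^1(\overline R)$ by the sign, by Lemma~\ref{lem:sign}.

Let $\phi\colon\mathcal C\to R$ be the universal source curve with the four branch fibres removed. Put $m=d-5$. Let $\widehat Y$ be the $m$th fibre power of $\mathcal C$ over $R$, and let $Y\subset\widehat Y$ be the open set where the $m$ images in the target are distinct. Attaching a copy of the target at each of the $m$ points identifies $Y$ with an open and closed subscheme of $Z^4_{d,0}$ as in \eqref{eq:embed}. Its stabilizer is $\bbS_4\times\bbS_m$.

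The fibres of $\phi$ are punctured rational curves. So $\mathcal V=R^1\phi_!\overline\Q_\ell$ is the sheaf of functions on the punctures modulo constants. The triple points give an $\bbS_4$-equivariant constant direct summand of $\mathcal V$, and hence of $\Sym^m\mathcal V$. The Leray spectral sequence for $\widehat Y\to R$ has only the columns $H_c^1$ and $H_c^2$, so it degenerates. Thus $H_c^{m+1}(\widehat Y)^{\sgn}$ has the subquotient $H_c^1(R,\Sym^m\mathcal V)^{\sgn}$, which surjects onto $H^1(\overline R)$. We conclude as before, by Lemma~\ref{lem:divisible}(c) and \eqref{eq:embed}. This proves Theorem~\ref{thm:nonvanishing}(i). \qed

\section{Generating functions and nonvanishing for $d=3$}\label{sec:degreethree}

\subsection{Configurations in distinct fibres}
Let $U$ be a smooth affine curve over $\F_q$, let $C^\circ\to U$ be a finite \'etale cover, and let $W$ be the direct image of the constant sheaf. Let $Y_m\subset(C^\circ)^m$ consist of the tuples with distinct images in $U$. When the degree is three, $Y_m$ parametrizes the ways to create $m$ nodes: in each chosen fibre, identify the two points that were not chosen.

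Write $\Lie_r(W)$ for the degree $r$ part of the free Lie algebra on $W$. The following is a point-counting form of a standard formula for configuration spaces; compare \cite{Getzler}.

\begin{lem}\label{lem:gf}
We have
\begin{equation}\label{eq:gf}
\sum_{m\ge0}(-u)^m\Tr\bigl(F\mid e(Y_m)^{\sgn}\bigr)
=\prod_{r\ge1}\frac{\det\bigl(1-Fu^r\mid H_c^2(U,\Lie_rW)\bigr)}{\det\bigl(1-Fu^r\mid H_c^1(U,\Lie_rW)\bigr)}.
\end{equation}
Suppose also that a finite group $\Gamma$ acts compatibly on $C^\circ$ and $U$ over $\F_q$. Give $H_c^1(U,\Lie_rW)$ degree $r$. Then $H_c^m(Y_m)^{\sgn}$ and the degree $m$ part of
\begin{equation}\label{eq:sym}
\Sym\Bigl(\bigoplus_{r\ge1}H_c^1(U,\Lie_rW)\Bigr)
\end{equation}
have the same composition factors with indivisible eigenvalue, as $\Gamma\times\langle F\rangle$-modules.
\end{lem}

\begin{proof}
The left side of \eqref{eq:gf} counts reduced divisors on $C^\circ$ whose geometric points map injectively to $U$, with a factor $-1$ for each closed point. It therefore equals
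\[
\prod_{t\in|U|}\bigl(1-\Tr(F_t\mid W)\,u^{\deg t}\bigr).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $1-\Tr(\varphi\mid W)u=\prod_r\det(1-\varphi u^r\mid\Lie_rW)$ for any endomorphism $\varphi$ of a stalk. The product is thus $\prod_rL(U,\Lie_rW,u^r)^{-1}$, and the trace formula gives \eqref{eq:gf}.

Applying this to the twisted forms with Frobenius $\gamma F^j$, for $\gamma\in\Gamma$ and $j\ge1$, gives the corresponding identity of virtual $\Gamma\times\langle F\rangle$-modules. Since $\Lie_rW$ is a summand of $W^{\otimes r}$, Lemma~\ref{lem:divisible}(a) applies to its cohomology. So all terms involving an $H_c^2$ have divisible eigenvalues. The remaining terms form \eqref{eq:sym}. Now apply Lemma~\ref{lem:divisible}(b) to the smooth affine variety $Y_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonvanishing}(ii)}
Let $E\subset\PP^3$ be the curve $w^3=xyz$, $x+y+z=0$. It has genus one, and it is a cyclic triple cover of the line $x+y+z=0$ with three triple points. Take $C^\circ\to U$ to be the unramified part of this cover, and put $m=g-1\ge3$. The group $\Gamma=\mu_3\times\bbS_3$ acts by scaling $w$ and permuting $x,y,z$. The quotient $Y_m/\mu_3$ is an open and closed subscheme of $Z^3_{3,g}$ as in \eqref{eq:embed}, with stabilizer $\bbS_3\times\bbS_m$.

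Work over $\F_p$ with $p\equiv1\pmod3$. The characters of $\mu_3$ give a $\Gamma$-equivariant splitting $W=\overline\Q_\ell\oplus K\oplus K^{-1}$. The line $H_c^1(U,K)$ is one of the two $\mu_3$-eigenspaces of $H^1(E)$. By Lemma~\ref{lem:sign}, $\bbS_3$ acts on it by the sign. Frobenius commutes with $\mu_3$, so it lies in the subring $\Z[\zeta_3]$ of the endomorphism ring, and its eigenvalue $\pi$ on this line has norm $p$.

Bracketing $K$ with the constant summand $r-1$ times shows that $K$ is an equivariant direct summand of $\Lie_rW$. Let $v_r\in H_c^1(U,\Lie_rW)$ span the resulting copy of $H_c^1(U,K)$. The element $v_1^2v_{m-2}$ of \eqref{eq:sym} has degree $m$. It is fixed by $\mu_3$, transforms under $\bbS_3$ by the sign, and has the indivisible eigenvalue $\pi^3$. By Lemma~\ref{lem:gf} and \eqref{eq:embed}, this eigenvalue occurs in $V_{3,g}$. \qed

\subsection{Proof of Theorem~\ref{thm:nonvanishing}(iii)}
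Take $C^\circ\to U$ to be the cubing map of $\Gm$, and put $m=g$. The torus acts freely on $Y_m$, and $Y=Y_m/\Gm$ is an open and closed subscheme of $Z^2_{3,g}$ as in \eqref{eq:embed}. Its stabilizer is $\langle\iota\rangle\times\bbS_m$, where the inversion $\iota$ exchanges the two triple points.

Define $\chi=\pm1$ by $q\equiv\chi\pmod3$. To find the traces of $F$ and $\iota F$, we apply \eqref{eq:gf} to the split and nonsplit torus $T$. Write $\#T(\F_q)=q-\varepsilon$, with $\varepsilon=1$ and $\varepsilon=-1$ respectively. Frobenius acts on $T[3]$ by $\eta=\varepsilon\chi$.

Nontrivial Kummer sheaves on $T$ have no cohomology, so only the $T[3]$-invariant part of $\Lie_rW$ contributes. It is geometrically constant. Writing $W=\overline\Q_\ell\oplus K\oplus K^{-1}$ geometrically, we read off its Frobenius eigenvalues:
\begin{itemize}
\item for $r=1$ there is the eigenvalue $1$;
\item for $r=2$ there is $\eta$, from $[K,K^{-1}]$;
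\item for $r=3$ there are $1$ and $\eta$, from the two brackets that use each summand once.
\end{itemize}
An eigenvalue $\psi$ in degree $r$ contributes $(1-\psi qu^r)/(1-\psi\varepsilon u^r)$. Modulo $u^4$, the series \eqref{eq:gf} is therefore
\[
\bigl(1-(q-\varepsilon)(u+\varepsilon u^2+u^3)\bigr)\bigl(1-(q-\varepsilon)\eta u^2\bigr)\bigl(1-(q-\varepsilon)(1+\eta)u^3\bigr).
\]
Passing from $Y_m$ to $Y$ divides each trace by $q-\varepsilon$. The traces on the sign part of $e(Y)$ for $\bbS_m$ are thus
\[
-\varepsilon(1+\chi)\quad(m=2),\qquad 2+\chi+\varepsilon\chi(1-q)\quad(m=3).
\]
The part on which $\iota$ acts by $-1$ is given by the coefficient of $\varepsilon$. It has trace $-1-\chi$ for $m=2$, and $\chi-q\chi$ for $m=3$. These formulas hold for all powers $q$ of $p$. Hence, for $p\equiv2\pmod3$, the eigenvalue $-1$ occurs in $e(Y)^{\sgn}$ in both cases. It lies in the middle degree by Lemma~\ref{lem:divisible}(b), and \eqref{eq:embed} finishes the proof. \qed

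\section{Point counts in the remaining cases}\label{sec:remaining}

Call a fibre of a cover \emph{bad} if the discriminant vanishes there to order at least two. The indicator function of simple branching is
\begin{equation}\label{eq:sieve}
\sum_h\mu(h),
\end{equation}
where $h$ runs over the reduced effective divisors on $\PP^1_{\F_q}$ over which all fibres are bad, and $\mu$ is the M\"obius function. Only divisors of degree at most $k$ occur.

\subsection{The polynomial cases}

\begin{prop}\label{prop:small}
We have $N_{2,0}(q)=2q^2$ and $N_{2,g}(q)=2(q^{2g+2}-q^{2g})$ for $g\ge1$. Moreover,
\[
\frac{N_{3,0}(q)}{q^3-q}=q-1,\qquad
\frac{N_{3,1}(q)}{q^3-q}=q^2(q-1),\qquad
\frac{N_{4,0}(q)}{q^3-q}=q(q-1)^2.
\]
\end{prop}

\begin{proof}
For $d=2$ there are two covers for each reduced divisor of degree $2g+2$.

\emph{The cases $(3,0)$ and $(4,0)$.} Here $(q^3-q)N_{d,0}$ is the number of simply branched rational functions of degree $d$. We sum \eqref{eq:sieve} over all $r_d=q^{2d+1}-q^{2d-1}$ rational functions of that degree. The bad fibres are the divisors $3x$ for $d=3$. For $d=4$ they are $3x+y$ with $x\ne y$, and $2D$ with $\deg D=2$.

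The terms with $\deg h=1$ contribute $-(q+1)A$, where $A$ counts functions with bad polar divisor. For $d=3$ we have $A=q^3(q^2-1)$. For $d=4$ we have
\[
A=(q+1)q\cdot q^3(q-1)^2+q^2r_2=q^4(q^2-1)(2q-1).
\]

Let $B^+$ count ordered pairs of disjoint bad divisors over $\F_q$. Let $B^-$ count bad divisors over $\F_{q^2}$ that are disjoint from their conjugates. Each of the $q(q+1)/2$ split divisors $h$ of degree two contributes $(q-1)B^+$, and each of the $q(q-1)/2$ nonsplit ones contributes $-(q+1)B^-$. The total is $(q^3-q)(B^+-B^-)/2$. For $d=3$ we have $B^+-B^-=2q$. For $d=4$ the counts are:
\[
\begin{array}{c|cc}
\text{shapes}&B^+&B^-\\ \hline
3x+y,\ 3x'+y'&(q+1)q(q-1)(q-2)&(q^2-q)(q^2-q-2)\\
2D,\ 2D'&r_2/(q-1)&r_2/(q+1)\\
\text{one of each}&2(q^2+q)(q^2-q)&0
\end{array}
\]
Thus $B^+-B^-=2(q^4+q^3-q^2)$.

Terms with $\deg h=3$ occur only for $d=4$. The monodromy is then a transitive triple of $3$-cycles and double transpositions with product $1$. Such a triple is determined up to conjugacy by its cycle types: it has three, two or no $3$-cycles, and there is one class in each case. So the functions with an ordering of $h$ form finitely many orbits of $\PGL_2\times\PGL_2$, each preserved by a transposition of the three branch points. This transposition is induced by a right translation of a connected group, so it acts trivially on the cohomology of the orbit. The sign-isotypic cohomology vanishes, and these terms sum to zero.

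Altogether,
\begin{align*}
N_{3,0}&=q^4-q^2(q+1)+q=(q^3-q)(q-1),\\
N_{4,0}&=q^6-q^3(q+1)(2q-1)+q^4+q^3-q^2=(q^3-q)\,q(q-1)^2.
\end{align*}

\emph{The case $(3,1)$.} Let $Q_j$ be the stack of triple covers of genus one with $j$ ordered triple points, up to automorphisms of the target. By \eqref{eq:sieve},
\[
N_{3,1}(q)/(q^3-q)=\sum_{j=0}^3(-1)^j\Tr\bigl(F\mid e(Q_j)^{\sgn}\bigr).
\]
A cover is the projection of a plane cubic from a point not on it. Elliptic curves over $\F_q$ have total mass $q$, and by quadratic twisting they have $q+1$ points on average. Hence
\[
\#Q_0(\F_q)=\sum_E\frac{q^2+q+1-\#E(\F_q)}{\#\Aut E}=q^3.
\]
A point of $Q_1$ is an elliptic curve in Weierstrass form with one of the $q$ pencils $\langle1,y+cx\rangle$, so $\#Q_1(\F_q)=q^2$. A point of $Q_2$ is a curve of genus one with two points whose difference has order three. An involution of the curve exchanges these points, so $\bbS_2$ acts trivially on the coarse space. The coarse space of $Q_3$ is a point. The last two terms therefore vanish, leaving $q^3-q^2$.
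\end{proof}

\subsection{The two intermediate cases}

\begin{prop}\label{prop:two}
The counts $N_{3,2}$ and $N_{3,3}$ are finitely uniform.
\end{prop}

Call a variety over $\overline\Q$ \emph{Artin--Tate} if, over some number field, all composition factors of its compactly supported cohomology are powers of the cyclotomic character. This class contains rational curves, connected linear groups, and complements of hyperplane arrangements. It is closed under products, affine bundles and finite quotients. A variety partitioned into Artin--Tate pieces is Artin--Tate, as is the complement of a closed Artin--Tate subvariety in an Artin--Tate variety.

If $Y/\Q$ is Artin--Tate and $\gamma$ is an automorphism of finite order over $\Q$, then the eigenvalues of $\gamma F_p$ are powers of $p$ times roots of unity of bounded order. So $\Tr(\gamma F_p\mid e(Y))$ is finitely uniform. We will write $N_{3,g}$ as a linear combination of such traces, with coefficients in $\Q(q)$. This suffices, since a rational function with integer values at infinitely many primes is a polynomial.

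\subsubsection*{Binary cubic forms}
Let $k=g+2\in\{4,5\}$. Finite flat triple covers of $\PP^1$ correspond to pairs consisting of a rank two bundle $\mathcal E$ and a form $\Phi\in H^0(\Sym^3\mathcal E\otimes\det\mathcal E^{-1})$, compatibly with automorphisms; see \cite{Miranda} and \cite[Proposition~5.1]{Poonen}. Sieving such forms is a standard way to count cubic extensions; see for instance \cite{LVW}.

The discriminant is a section of $(\det\mathcal E)^2$, so we take $\deg\mathcal E=k$. The discriminant can be nonzero only if both summands of $\mathcal E$ have nonnegative degree. We sum over these finitely many bundles, with weight $1/\#\Aut\mathcal E$. The weighted number of forms with squarefree discriminant is $N_{3,g}(q)+q^{2k}-q^{2k-2}$, where the extra terms count disconnected covers.

Since $\sum_h\mu(h)u^{\deg h}=(1-u)(1-qu)$, a form with zero discriminant contributes zero to the sum of the terms of \eqref{eq:sieve} with $\deg h\le k-1$. We may therefore count all forms in those terms, and only forms with nonzero discriminant in the terms with $\deg h=k$.

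\subsubsection*{The terms with $\deg h=k$}
Here the discriminant divisor is $2h$, so each fibre over $h$ has a triple point or a node. The contribution is $(-1)^k(q^3-q)\Tr(F\mid e(Z)^{\sgn})$, where $Z$ is defined like $\bigsqcup_aZ^a_{3,g}$ but allows disconnected curves.

Consider a component with $a$ triple points and $m=k-a$ nodes. The normalization is a cyclic cover, split if $a=0$, and $a=1$ is impossible. If $a=0$ or $m\le1$, the component is $M_{0,k}$. If $a=2$, it is the complement of the arrangement $\prod s_i\prod(s_i^3-s_j^3)=0$ in $\PP^{m-1}$.

The only other case is $(a,m)=(3,2)$. The component is then the complement of finitely many rational curves in $(E\times E)/\mu_3$, with $E$ as in Section~\ref{sec:degreethree}. A $\mu_3$-invariant K\"unneth term of $H^*(E\times E)$ contains the two eigenspaces of $H^1(E)$ equally often, and their tensor product is $\overline\Q_\ell(-1)$. Hence $Z$ is Artin--Tate.

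\subsubsection*{The terms with $\deg h=j\le k-1$}
Fix $\mathcal E$, and regard $\Phi$ as a section of a line bundle on the ruled surface $\Sigma=\PP(\mathcal E)$. Near a point $x\in\Sigma$, with base coordinate $t$ and fibre coordinate $y$ vanishing at $x$, write $\Phi=\sum_{i=0}^3c_i(t)y^i$. Consider the linear conditions
\[
\mathsf T_x:\ t\mid c_0,c_1,c_2;\qquad
\mathsf S_x:\ t^2\mid c_0,\ t\mid c_1;\qquad
\mathsf B_x:\ \mathsf T_x\text{ and }\mathsf S_x;\qquad
\mathsf V:\ t\mid\Phi.
\]
At a closed point of $\PP^1$ with residue field $\kappa$, we have
\begin{equation}\label{eq:local}
1_{\mathrm{bad}}=\sum_x\bigl(1_{\mathsf T_x}+1_{\mathsf S_x}-1_{\mathsf B_x}\bigr)-\#\kappa\cdot1_{\mathsf V},
\end{equation}
where $x$ runs over the $\kappa$-points of the fibre. If $\mathsf V$ holds, both sides are $1$. Otherwise there is at most one multiple root $x$. At such a root the discriminant is congruent to $-4c_0c_2^3$ modulo $t^2$, which proves \eqref{eq:local}.

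For $\lambda\in\{\mathsf T,\mathsf S,\mathsf B,\mathsf V\}^j$, let $B_\lambda$ parametrize $j$ distinct fibres of $\Sigma$, together with a point $x_i$ on the $i$th fibre whenever $\lambda_i\ne\mathsf V$. Let $I_\lambda\to B_\lambda$ parametrize in addition a form satisfying the $j$ conditions. Expanding \eqref{eq:local} expresses the terms with $\deg h=j$ as a $\Q[q]$-linear combination of the traces of $\gamma F$ on $e(I_\lambda)$, for $\gamma\in\bbS_j$ fixing $\lambda$. The next lemma therefore completes the proof of Proposition~\ref{prop:two}.

\begin{lem}
Each $I_\lambda$ is Artin--Tate.
\end{lem}

\begin{proof}
The fibres of $I_\lambda\to B_\lambda$ are vector spaces. Their dimension $r$ is invariant under $\Aut^0(\Sigma)$. It suffices to partition $B_\lambda$ into Artin--Tate pieces on which $r$ is constant. The surface $\Sigma$ is a Hirzebruch surface of some index $n\equiv k\pmod2$.

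If $n=0$, then $j\le3$. There are finitely many orbits, each a product of configuration spaces of $\PP^1$.

Let $n>0$, and fix which $x_i$ lie on the negative section. The other points, say $j'$ of them, range over a vector bundle of rank $j'$ on $\Conf_j(\PP^1)$. The group $H^0(\mathcal O(n))\rtimes\Gm$ acts on each fibre of this bundle. It is transitive if $j'\le n+1$. If $j'=n+2$, its orbits form a subbundle and its complement. On each of these pieces, $r$ is pulled back from a $\PGL_2$-invariant constructible function on $\Conf_j(\PP^1)$. Since $j\le4$, the level sets of such a function are Artin--Tate.

There remains the case $n=1$, $j'=j=4$. Now $\Sigma$ is the blow-up of $\PP^2$ at a point $P$, and $\Phi$ is a quartic through $P$. The locus where all four $x_i$ are collinear, and the loci where exactly three specified ones are, are again single orbits in each fibre. They are treated as above.

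On the remaining open set, $P,x_1,\dots,x_4$ lie on a smooth conic. Choose affine coordinates in which the conic is $y=t^2$, the point $P$ is at infinity, and $x_i=(t_i,t_i^2)$ with $\sum t_i=0$. This identifies the open set with $\Aut(\Sigma)\times\Omega$, where $\Omega$ is the complement of the lines $t_i=t_{i'}$ in the projective plane $\sum t_i=0$.

Write $\Phi=\sum_{i=0}^3c_i(t)(y-t^2)^i$, and let $c_{i,s}$ be the coefficient of $t^s$ in $c_i$. Expansion shows that $\Phi\mapsto(c_0,c_1,c_2)$ identifies the $14$-dimensional space of quartics through $P$ with the space of triples of polynomials of degrees at most $7,5,3$ satisfying
\[
c_{1,5}=c_{2,3}=3c_{0,7},\qquad 2c_{1,4}=3c_{0,6}+c_{2,2},\qquad c_{1,3}=c_{0,5}+c_{2,1}.
\]
Each of $\mathsf T,\mathsf S,\mathsf B$ forces $c_1(t_i)=0$. Write $\prod(t-t_i)=t^4+e_2t^2+\cdots$. Then $c_1$ is determined by $c_{1,5}$ and $c_{1,4}$, and $c_{1,3}=e_2c_{1,5}$. Eliminating $c_1$ leaves two equations,
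\begin{equation}\label{eq:two}
c_{2,3}=3c_{0,7},\qquad c_{0,5}+c_{2,1}=3e_2c_{0,7}.
\end{equation}

The other conditions say that $c_0=h_0\nu_0$ and $c_2=h_2\nu_2$, where $h_0,h_2$ are products of factors $t-t_i$ determined by $\lambda$, and $\nu_0,\nu_2$ are polynomials of the appropriate bounded degrees. Take the coefficients of $\nu_0$ and $\nu_2$ as unknowns. The first equation of \eqref{eq:two} has constant coefficients and involves only the top coefficients of $\nu_0$ and $\nu_2$. After it is solved, the coefficients of the second are homogeneous forms of degree at most two in the $t_i$.

So $r$ takes one value on the common zero locus of these forms in $\Omega$, and another on its complement. That locus is either $\Omega$ or a finite union of points and open subsets of lines and conics. Both level sets are therefore Artin--Tate.
\end{proof}

\end{document}
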